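\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Rat}{{\rm Rat}}
\newcommand{\ot}{\otimes}
\newcommand{\M}{{\cal M}}
\newcommand{\mm}{{\mathfrak m}}

\begin{document}
\title{Integrals, simple comodules and faithful flatness over Hopf subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $H$ be a Hopf algebra over a field, having a nonzero integral. We prove that if $H$ is weakly finite, then it is a projective generator, hence faithfully flat, over each of its Hopf subalgebras. If $H$ is noetherian, then $H$ and all its Hopf subalgebras are noetherian and finitely generated. Thus the flatness question of Montgomery and the affineness question of Wu and Zhang both have a positive answer for noetherian co-Frobenius Hopf algebras. It suffices that the integral exist on a Hopf subalgebra containing the coradical. No condition on growth, polynomial identities or the characteristic is imposed. The proofs rest on a projectivity criterion for relative Hopf modules, which also shows that a weakly finite Hopf algebra with bijective antipode is faithfully flat over every pointed Hopf subalgebra.
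\end{abstract}

\section{Introduction}

The formation of quotients of Hopf algebras, and the descent of ring theoretic properties to Hopf subalgebras, depend on a question recorded by Montgomery in \cite[Question 3.5.4]{Mo}: is a Hopf algebra $H$ faithfully flat over a Hopf subalgebra $K$? The answer is positive when $H$ is commutative or cocommutative \cite{T2}, pointed \cite{R1}, finite dimensional \cite{NZ} or cosemisimple \cite{Ch}. Skryabin proved it when $H$ is weakly finite and $K$ is finite dimensional \cite{Sk1}, and when $H$ is residually finite dimensional and both $H$ and $K$ are noetherian \cite{Sk2}. In general the answer is negative \cite{Sc}, even for finite dimensional $K$ \cite{Sk3}. The problem is therefore to determine the classes of Hopf algebras for which it is positive.

A related question was raised by Wu and Zhang \cite[Question 5.1]{WZ}: is a noetherian Hopf algebra affine, that is, finitely generated as an algebra? The commutative case is due to Molnar \cite{Mol}. Goodearl and Zhang \cite[Theorem 0.5]{GZ} showed how affineness can be derived from faithful flatness. Recently Jia and Zhang \cite{JZ} reduced the question to the Hopf subalgebra generated by the coradical, which settles it when the coradical is itself a Hopf subalgebra. Huang, Tang, Wang and Zhang \cite{HTWZ} obtained further positive answers, involving Ore conditions on finitely generated subalgebras.

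Finite dimensional and cosemisimple Hopf algebras are the two basic examples of Hopf algebras with a nonzero integral, also called co-Frobenius Hopf algebras. Their flatness theorems have quite different proofs. The first counts dimensions, and the second uses a $K$-bimodule complement of $K$ in $H$. Neither tool is available for a general co-Frobenius Hopf algebra, and to our knowledge both questions were open for this class. Our main result is the following.

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra over a field. Assume that the coradical of $H$ is contained in a Hopf subalgebra $L$ which has a nonzero integral.
\begin{enumerate}
\item If $L$ is weakly finite or cosemisimple, then $H$ is a projective generator, as a left and as a right module, over every Hopf subalgebra $K$. Moreover, every relative Hopf module in $\M^H_K$ is projective over $K$.
\item If $H$ is left or right noetherian, then the conclusions of 1) hold, and every Hopf subalgebra of $H$, including $H$, is noetherian and affine.
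\end{enumerate}
\end{theorem}

Some comments are in order. The essential new case is the one in which $L$ is infinite dimensional and not cosemisimple. The cosemisimple alternative costs only a few more lines. With it, statement 1) contains the faithful flatness assertions of \cite{R1}, \cite{NZ} and \cite{Ch}. In 2), unlike in \cite{Sk2}, the noetherian property of $K$ is a conclusion and not a hypothesis. We do not settle the question of Wu and Zhang for arbitrary noetherian Hopf algebras. Nor do we know whether weak finiteness can be omitted from 1). Without it we prove only that a Hopf subalgebra of a co-Frobenius Hopf algebra is a direct summand (Proposition \ref{split}).

The proof is a form of Clifford theory. For simple $H$-comodules we write $Y\preceq X$ if $Y$ embeds in $X\ot K$. In Section \ref{crit} we describe the subobjects of the Hopf module $X\ot K$, for a minimal $X$, by means of its endomorphism algebra. This algebra is a finite dimensional comodule algebra, however large $K$ may be, so that a counting argument of Skryabin applies to it. The outcome is a projectivity criterion, Theorem \ref{criterion}. In Section \ref{int} we prove that an integral makes every simple comodule minimal, and we deduce Theorem \ref{main}. The criterion also applies without integrals, when $K$ has few simple comodules (Corollary \ref{pointed}).

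\section{Preliminary results}

We work over an arbitrary field $k$. The antipode of a Hopf algebra is denoted by $S$, and $K^+$ is the kernel of the counit of $K$. We write $\Delta(h)=\sum h_{(1)}\ot h_{(2)}$. Right coactions are written $v\mapsto\sum v_{(0)}\ot v_{(1)}$ and left coactions $f\mapsto\sum f_{[-1]}\ot f_{[0]}$. Comodules are right comodules unless we say otherwise.

A ring $R$ is \emph{weakly finite} if $xy=1$ implies $yx=1$ for square matrices over $R$. Equivalently, any $n$ generators of a free module of rank $n$ form a basis. The property passes to subrings, matrix rings and opposite rings, and one-sided noetherian rings have it. If an algebra $R$ is weakly finite, so is $R\ot B$ for every finite dimensional algebra $B$, because $R\ot B$ embeds in a matrix ring over $R$.

\subsection{Relative Hopf modules}

Let $K$ be a Hopf subalgebra of $H$. An object of the abelian category $\M^H_K$ is a right $K$-module and $H$-comodule $M$ whose coaction satisfies
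$$\rho(ma)=\sum m_{(0)}a_{(1)}\ot m_{(1)}a_{(2)}$$
for $m\in M$ and $a\in K$. Examples are $H$, $K$ and $H/K$. If $V$ is an $H$-comodule, then $V\ot K\in\M^H_K$, with the action on the second factor and the diagonal coaction. There are natural isomorphisms
\begin{equation}\label{adj}
\Hom^H_K(V\ot K,M)\cong\Hom^H(V,M).
\end{equation}

\subsection{Hopf algebras with an integral}

A left integral on a Hopf algebra $L$ is a functional $\lambda$ with $\sum h_{(1)}\lambda(h_{(2)})=\lambda(h)1$ for all $h\in L$. We call $L$ \emph{co-Frobenius} if there is such a $\lambda\neq0$. Let $\Rat(L^*)$ be the two-sided ideal of $L^*$ formed by those $f$ for which the map $h\mapsto\sum h_{(1)}f(h_{(2)})$ has finite rank. We use the following facts about a co-Frobenius Hopf algebra $L$. The first three can be found in \cite[Chapter 5]{DNR}.

\begin{itemize}
\item[(I1)] The antipode of $L$ is bijective \cite{R2}, and every Hopf subalgebra of $L$ is co-Frobenius \cite{Su}.
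\item[(I2)] Every finite dimensional $L$-comodule is a quotient of a finite dimensional projective $L$-comodule \cite{Li}.
\item[(I3)] The form $(h,h')\mapsto\lambda(hh')$ is nondegenerate, and $h\mapsto\lambda(h\,-)$ is a bijection from $L$ onto $\Rat(L^*)$.
\item[(I4)] There is a grouplike $g\in L$ such that $S^4(C)=gCg^{-1}$ for every subcoalgebra $C$. This follows from the formula for $S^4$ proved in \cite{BBT}.
\end{itemize}

We also need a lemma of Takeuchi (\cite{T1}, \cite[Lemma 5.2.10]{Mo}): a linear map from a coalgebra to an algebra is convolution invertible if its restriction to the coradical is.

\subsection{Finite dimensional comodule algebras}

Let $A\neq0$ be a left $L$-comodule algebra. An ideal is \emph{costable} if it is a subcomodule. The algebra $A$ is \emph{$L$-prime} if the product of any two nonzero costable ideals is nonzero. An \emph{equivariant} left or right $A$-module is a module with a left $L$-coaction for which the action map is colinear. The next result and its method are due to Skryabin \cite{Sk1}. We include the proof of the case that we need.

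\begin{proposition}\label{skr}
Let $L$ be a weakly finite Hopf algebra with bijective antipode, and let $A$ be a finite dimensional $L$-prime left $L$-comodule algebra. If $M$ is a finite dimensional equivariant left or right $A$-module, then $M^t$ is a free $A$-module for some $t\geq1$. Moreover, $A$ is self-injective.
\end{proposition}

\begin{proof}
Passing to $A^{\rm op}$ and $L^{\rm op}$ if necessary, we need only consider right modules. Let $M\neq0$. For a maximal ideal $\mm$ of $A$ put
$$r_\mm(M)=\frac{\dim M/M\mm}{\dim A/\mm},\qquad
\mm_L=\{a\in A\mid\rho(a)\in L\ot\mm\}.$$
Then $\mm_L$ is a costable ideal contained in $\mm$. We claim:

\smallskip
$(*)$ \emph{if $r_\mm(M)$ takes its largest value at $\mm$, and $\mm_L=0$, then some $M^t$ is free.}
\smallskip

Replacing $M$ by some $M^t$, we may assume that $n=r_\mm(M)$ is an integer. For every maximal ideal $\mm'$, the module $M/M\mm'$ is a quotient of $(A/\mm')^n$. By Nakayama's lemma $M$ has $n$ generators $m_1,\dots,m_n$, and $M/M\mm$ is free of rank $n$ over $A/\mm$. The identity
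$$1\ot m=\sum\rho(m_{[0]})\,\bigl(S^{-1}(m_{[-1]})\ot1\bigr)$$
shows that the $\rho(m_i)$ generate the right $L\ot A$-module $L\ot M$. Since $L\ot A/\mm$ is weakly finite, their images form a basis of $L\ot M/M\mm$. If $\sum m_ia_i=0$, then $\sum\rho(m_i)\rho(a_i)=0$, so each $a_i$ lies in $\mm_L=0$. This proves $(*)$.

Let $I$ be a minimal nonzero costable ideal. By primeness $I^2=I$, and $I$ is contained in every nonzero costable ideal. If $\mm\supseteq I$, then $r_\mm(I)=0$. The largest value of $r_\mm(I)$ is positive, so it is taken at some $\mm\not\supseteq I$, and for this ideal $\mm_L=0$. By $(*)$ some direct sum of copies of $I$ is free, so $r_\mm(I)>0$ for every $\mm$. Hence no maximal ideal contains $I$, and $I=A$. It follows that $\mm_L=0$ for every $\mm$, and $(*)$ applies to every $M$.

Finally, give $A^*$ the coaction for which the evaluation $A^*\ot A\to k$ is colinear. It is an equivariant right $A$-module, and it is injective. Since some $(A^*)^t$ is free, $A$ is self-injective.
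\end{proof}

\section{A projectivity criterion for relative Hopf modules}\label{crit}

In this section $K$ is a Hopf subalgebra of $H$, and both have bijective antipode.

For a finite dimensional $H$-comodule $V$, let $u_V\in\End(V)\ot H$ be the element acting on $V\ot H$ by $v\ot h\mapsto\sum v_{(0)}\ot v_{(1)}h$. It is invertible, with inverse $({\rm id}\ot S)(u_V)$. If $W$ is another such comodule and $f\in\Hom(V,W)$, we define
\begin{equation}\label{hat}
\hat f=u_W^{-1}(f\ot1)u_V=\sum f_{[0]}\ot f_{[-1]}\ \in\ \Hom(V,W)\ot H .
\end{equation}
From $({\rm id}\ot\Delta)(u_V)=(u_V)_{12}(u_V)_{13}$ we see that $f\mapsto\sum f_{[-1]}\ot f_{[0]}$ is a \emph{left} coaction of $H$ on $\Hom(V,W)$. Composition is colinear, because $\widehat{f'f}=\hat f'\hat f$. We regard $V$ and $W$ as left comodules through $v\mapsto\sum S(v_{(1)})\ot v_{(0)}$. The equality $u_W^{-1}(f\ot1)=\hat f\,u_V^{-1}$ then says that the evaluation $\Hom(V,W)\ot V\to W$ is colinear. Put
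$$[V,W]=\{f\in\Hom(V,W)\mid \hat f\in\Hom(V,W)\ot K\}.$$
This is the largest subcomodule of $\Hom(V,W)$ with coefficients in $K$. Up to the choice of sides, it is the internal Hom of \cite{Os} for the action of $K$-comodules on $H$-comodules.

The map $u_V$ carries the diagonal coaction on $V\ot H$ to the coaction ${\rm id}\ot\Delta$. Hence the $\hat f$ are precisely the morphisms $V\ot H\to W\ot H$ in $\M^H_H$. By (\ref{adj}), restriction to $V\ot K$ gives an identification
\begin{equation}\label{ident}
[V,W]=\Hom^H_K(V\ot K,W\ot K),
\end{equation}
which is compatible with composition and will be used throughout. In particular $A_V=[V,V]$ is a finite dimensional left $K$-comodule algebra, and it is the endomorphism algebra of $V\ot K$.

\begin{lemma}\label{gen}
Let $f_1,\dots,f_n$ be a basis of a nonzero subcomodule $Z\subseteq[V,W]$.
\begin{enumerate}
\item If $W$ is simple, then the morphism $(V\ot K)^n\to W\ot K$ with components $\hat f_i$ is surjective.
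\item If $V$ is simple, then the morphism $V\ot K\to(W\ot K)^n$ with components $\hat f_i$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $U\neq0$ be the image. The left $K$-coaction $w\ot a\mapsto\sum a_{(1)}\ot w\ot a_{(2)}$ sends $\hat f(v\ot a)$ to
$$\sum f_{[-1]}a_{(1)}\ot\widehat{f_{[0]}}\,(v\ot a_{(2)}).$$
So the right $K$-module $U$ is stable under this coaction. By the fundamental theorem of Hopf modules, applied to $K^{\rm cop}$, we have $U=W'\ot K$ with $W'=\{w\mid w\ot1\in U\}$. As $W'$ is a nonzero $H$-subcomodule, $W'=W$.

2. The equality $(f\ot1)u_V=u_W\hat f$ shows that $\bigcap_{f\in Z}\ker f$ is an $H$-subcomodule of $V$. It is proper, hence zero. If the kernel of the morphism were nonzero, it would contain a simple comodule $Y$. By (\ref{adj}) and (\ref{ident}) there would be a nonzero $f'\in[Y,V]$ with $ff'=0$ for all $f\in Z$, which is impossible.
\end{proof}

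\begin{definition}
For simple $H$-comodules $X$ and $Y$ we write $Y\preceq X$ if $[Y,X]\neq0$, that is, if $Y$ embeds in the comodule $X\ot K$. We call $X$ \emph{minimal} if $Y\preceq X$ implies $X\preceq Y$. We call $X$ \emph{admissible} if $A_X$ is self-injective and $X$ is a projective generator as a left $A_X$-module.
\end{definition}

The relation $\preceq$ is reflexive, and it is transitive by 1) of Lemma \ref{gen}.

\begin{lemma}\label{adm}
Assume that the coradical of $H$ lies in a Hopf subalgebra $L$ with bijective antipode, and that $L$ is weakly finite or cosemisimple. Then every simple $H$-comodule $X$ is admissible.
\end{lemma}

\begin{proof}
Since $X$ is an $L$-comodule, $A=A_X$ is a left $L$-comodule algebra and $X$ is an equivariant left $A$-module. If $I$ is a nonzero costable ideal, then $I(X\ot K)=X\ot K$ by Lemma \ref{gen}. Hence $A$ is $L$-prime. When $L$ is weakly finite, the assertion follows from Proposition \ref{skr}.

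Let $L$ be cosemisimple. We use a bimodule complement, as in \cite{Ch}. Write $\End(X)=A\oplus A'$, where $A'$ is the sum of the simple subcomodules which are not $K$-comodules. Let $V$ and $V'$ be simple left $L$-comodules, where $V$ is a $K$-comodule. If $V\ot V'$ or $V'\ot V$ contains a nonzero $K$-comodule, then duality and semisimplicity show that $V'$ is a $K$-comodule. Hence $A'$ is an $A$-subbimodule. A surjection $N\to N'$ of right $A$-modules is therefore a direct summand of $N\ot_A\End(X)\to N'\ot_A\End(X)$. The latter map splits, since $\End(X)$ is a simple algebra. Thus $A$ is semisimple, and the faithful module $X$ is a projective generator.
\end{proof}

For a simple comodule $X$ and a finite dimensional right $A_X$-module $N$ we put
$$T_X(N)=N\ot_{A_X}(X\ot K)\ \in\ \M^H_K .$$

\begin{proposition}\label{T}
Let $X$ be admissible.
\begin{enumerate}
\item The functor $T_X$ is exact. If $N\neq0$, then $T_X(N)$ is a projective $K$-module and $T_X(N)\neq T_X(N)K^+$.
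\item If $X$ is also minimal, then every subobject of $T_X(N)$ is $T_X(N')$ for a submodule $N'$ of $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A=A_X$ and $T=T_X$.

1. Fix a left $K$-module $E$. For a left $A$-module $\Omega$, let $A$ act on $\Omega\ot E$ by
$$f(\omega\ot e)=\sum f_{[0]}\omega\ot f_{[-1]}e .$$
This defines an additive functor of $\Omega$. It sends $A$ to a free module. Indeed, $f\ot e\mapsto\sum f_{[0]}\ot f_{[-1]}e$ is an $A$-linear map from the free module $A\ot E$ to the module just defined, with inverse $f\ot e\mapsto\sum f_{[0]}\ot S^{-1}(f_{[-1]})e$. Since $X$ is a projective generator,
$$(X\ot K)\ot_KE=X\ot E$$
is a projective $A$-module, and a generator if $E\neq0$. Taking $E=K$ we see that $T$ is exact.

Let $F_\bullet\to N$ be a resolution by finitely generated free $A$-modules. Then $T(F_\bullet)$ is a resolution of $T(N)$ by finitely generated free $K$-modules, and
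$${\rm Tor}^K_1(T(N),E)\cong{\rm Tor}^A_1(N,X\ot E)=0$$
for every $E$. Thus $T(N)$ is flat and finitely presented, hence projective. Taking $E=k$ we get $T(N)/T(N)K^+\cong N\ot_AX\neq0$.

2. Let $U$ be a subobject of $T(N)$, and let $N'=\{n\in N\mid n\ot(X\ot K)\subseteq U\}$. Then $T(N')\subseteq U$. After factoring out $T(N')$ we may assume that $N'=0$, and we have to prove that $U=0$. Since $A$ is self-injective, we can embed $N$ in some $A^m$, so that $T(N)\subseteq(X\ot K)^m$.

Suppose that $U$ contains a simple comodule $Y$. Then $Y\preceq X$, and so $X\preceq Y$ by minimality. By Lemma \ref{gen}, $Y\ot K$ is a sum of images of $X\ot K$. Composing with the nonzero morphism $Y\ot K\to U$, we find a nonzero morphism $\varphi:X\ot K\to U$. By (\ref{ident}) we may regard $\varphi$ as an element of $A^m$. Its image $T(\varphi A)$ lies in $T(N)$, so $T((\varphi A+N)/N)=0$, and $\varphi\in N$ by 1). But then $\varphi\in N'=0$, a contradiction.
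\end{proof}

We can now prove the criterion.

\begin{theorem}\label{criterion}
Assume that for every simple $H$-comodule $X$ there is a minimal and admissible $Y\preceq X$. Then every nonzero $M\in\M^H_K$ is a projective $K$-module with $M\neq MK^+$. Moreover, $H$ is a projective generator as a right and as a left $K$-module.
\end{theorem}

\begin{proof}
Choose a simple subcomodule $X\subseteq M$ and a minimal admissible $Y\preceq X$. The morphism $X\ot K\to M$ is nonzero, so Lemma \ref{gen} gives a nonzero morphism $T_Y(A_Y)=Y\ot K\to M$. By Proposition \ref{T}, its image is isomorphic to $T_Y(A_Y/J)$ for a proper right ideal $J$. Thus every nonzero object has a subobject $W$ which is projective over $K$ and satisfies $W\neq WK^+$.

By transfinite induction, $M$ is the union of a continuous well ordered chain of subobjects whose successive quotients have these two properties. As a $K$-module, $M$ is the direct sum of these quotients, which proves the first assertion.

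In particular $H$ and $H/K$ are projective right $K$-modules. So $K$ is a direct summand of $H$, and $H$ is a projective generator. The antipode is an anti-automorphism of $H$ with $S(K)=K$, and this gives the statement on the left.
\end{proof}

As a first application, we extend the faithful flatness over finite dimensional Hopf subalgebras obtained in \cite{Sk1}.

\begin{corollary}\label{pointed}
Let $H$ be a weakly finite Hopf algebra with bijective antipode, and let $K$ be a Hopf subalgebra which is pointed or has finite dimensional coradical. Then $H$ is a projective generator as a left and as a right $K$-module.
\end{corollary}

\begin{proof}
In both cases $S$ maps the coradical of $K$ onto itself. Takeuchi's lemma, applied to the identity map $K^{\rm cop}\to K$, shows that the antipode of $K$ is bijective. All simple $H$-comodules are admissible by Lemma \ref{adm}.

There are finitely many simple $K$-comodules $V_i$ such that every simple $K$-comodule has the form $V_i\ot kg$, with $g\in K$ grouplike. Fix a simple $H$-comodule $X$. If $Y\preceq X$, then $Y$ is a composition factor of some $X\ot V_i\ot kg$. Hence $Y\cong Y'\ot kg$, where $Y'$ is one of the finitely many composition factors of the $X\ot V_i$. Clearly $Y\preceq Y'$ and $Y'\preceq Y$. So the preorder $\preceq$ has only finitely many equivalence classes below $X$, and one of them is minimal. Now Theorem \ref{criterion} applies.
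\end{proof}

Sciandra has shown that the antipode of a noetherian Hopf algebra is bijective \cite{Sci}. Consequently any noetherian Hopf algebra is faithfully flat over its pointed Hopf subalgebras, and these are noetherian.

\section{Flatness and affineness in the presence of an integral}\label{int}

For a general $K$ there are infinitely many simple comodules below a given one, and the existence of minimal ones is the real difficulty. The integral resolves it, through the projective comodules of (I2). The conclusion is analogous to the symmetry of the corresponding relation in an exact module category over a finite tensor category \cite{EO}. Here, however, exactness is not known in advance.

\begin{proposition}\label{sym}
Let $H$ be a co-Frobenius Hopf algebra which is weakly finite or cosemisimple, and let $K$ be a Hopf subalgebra. Then every simple $H$-comodule is minimal.
\end{proposition}

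\begin{proof}
Both antipodes are bijective by (I1). Let $Y\preceq X$. We must show that $[X,Y]\neq0$.

Suppose first that $H$ is cosemisimple. We have $Y\subseteq X\ot V$ for a finite dimensional $K$-comodule $V$. By duality there is a nonzero map $Y\ot V'\to X$, where $V'$ is a dual of $V$ and hence a $K$-comodule. This map splits, so $X\preceq Y$.

Suppose now that $H$ is weakly finite. Choose a finite dimensional projective comodule $P$ mapping onto $X$, and put $G=P\ot K$ and $A=A_P$. By (\ref{adj}), $G$ is a projective object of $\M^H_K$. For every finite dimensional $H$-comodule $V$, the space $[P,V]=\Hom^H_K(G,V\ot K)$ is an equivariant right $A$-module. We proceed in four steps.

\emph{Step 1: if $Y'\preceq X$, then $[P,Y']\neq0$.}
By Lemma \ref{gen} there is a surjection $(Y'\ot K)^n\to X\ot K$. The surjection $G\to X\ot K$ lifts along it.

\emph{Step 2: the annihilator $I$ of $[P,X]$ in $A$ is costable, and $A/I$ is $H$-prime.}
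For $a\in I$ and $f\in[P,X]$ we have
$$\sum a_{[-1]}\ot fa_{[0]}=\sum\bigl(S(f_{[-1]})\ot1\bigr)\,\rho(f_{[0]}a)=0,$$
so $I$ is costable. Let $Z\neq0$ be a subcomodule of $[P,X]$, with basis $z_1,\dots,z_n$. By Lemma \ref{gen} the $z_i$ define a surjection $G^n\to X\ot K$. Every $f\in[P,X]$ lifts along it, which means that $f=\sum z_ia_i$ with $a_i\in A$. Thus $[P,X]$ has no nonzero proper equivariant submodule. It follows that $[P,X]J=[P,X]$ for every costable ideal $J\not\subseteq I$, and so $A/I$ is $H$-prime.

\emph{Step 3: there is a nonzero $A$-linear map $\theta:[P,X]\to[P,Y]$.}
By 2) of Lemma \ref{gen}, $Y\ot K$ embeds in some $(X\ot K)^n$. So the $A$-module $[P,Y]$ embeds in $[P,X]^n$ and is annihilated by $I$. By Step 1, both $[P,X]$ and $[P,Y]$ are nonzero equivariant $A/I$-modules. By Proposition \ref{skr}, each of them has a finite direct power which is free over $A/I$. This gives $\theta$.

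\emph{Step 4: $\theta$ is induced by a morphism $X\ot K\to Y\ot K$.}
Let $f_1,\dots,f_n$ be a basis of $[P,X]$. Consider the morphisms
$$\pi:G^n\to X\ot K,\qquad \psi:G^n\to Y\ot K$$
with components $f_i$ and $\theta(f_i)$ respectively. Then $\pi$ is surjective and $\psi\neq0$. Put $U=\psi(\ker\pi)$. Any morphism $G\to U$ lifts to $\ker\pi$. The lift is a family of elements $a_i\in A$ with $\sum f_ia_i=0$, and its composite with $\psi$ is $\sum\theta(f_i)a_i=\theta(\sum f_ia_i)=0$. Hence $\Hom^H_K(G,U)=0$.

Suppose that $U$ contains a simple comodule $Y'$. Then $Y'\preceq Y\preceq X$, so $[P,Y']\neq0$ by Step 1. By Lemma \ref{gen}, $Y'\ot K$ is a sum of images of $G$. Composing with the nonzero morphism $Y'\ot K\to U$ gives a nonzero morphism $G\to U$, a contradiction. So $U=0$, and $\psi$ factors through $\pi$. This yields a nonzero element of $[X,Y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
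Let $K$ be a Hopf subalgebra of $H$. By (I1), $K\cap L$ is co-Frobenius and has bijective antipode, and it contains the coradical of $K$. Takeuchi's lemma, applied to the identity map $K^{\rm cop}\to K$, shows that $K$ has bijective antipode. In particular this holds for $H$.

1. The simple $H$-comodules are the simple $L$-comodules. By (\ref{hat}), if $X$ and $Y$ are two of them, the space $[Y,X]$ is the same for the pair $K\subseteq H$ as for the pair $K\cap L\subseteq L$. Hence every simple $H$-comodule is minimal, by Proposition \ref{sym}. It is admissible by Lemma \ref{adm}, and Theorem \ref{criterion} applies.

2. The algebra $H$, and with it $L$, is weakly finite, so 1) holds. As $S$ is bijective, $H$ is noetherian on both sides. Faithful flatness gives $HJ\cap K=J$ for each left ideal $J$ of $K$, and likewise for right ideals. So every Hopf subalgebra $K$ is noetherian.

For affineness we follow the pattern of \cite[Theorem 0.5]{GZ}. Let $K\subseteq K'$ be Hopf subalgebras with $HK^+=HK'^+$. Intersecting with $K'$ gives $K'K^+=K'^+$. Hence the object $M=K'/K$ of $\M^H_K$ satisfies $M=MK^+$, and $M=0$ by Theorem \ref{criterion}. Therefore the Hopf subalgebras of $H$ satisfy the ascending chain condition.

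Fix $K$, put $K_1=K\cap L$, and let $g\in K_1$ be the grouplike given by (I4). If $C$ is a finite dimensional subcoalgebra of $K_1$, the subalgebra generated by
$$g,\quad g^{-1},\quad C,\quad S(C),\quad S^2(C),\quad S^3(C)$$
is a subbialgebra stable under $S$. These affine Hopf subalgebras form a directed family with union $K_1$, so one of them equals $K_1$.

If $D$ is a finite dimensional subcoalgebra of $K$, the subalgebra generated by $K_1$ and $D$ is an affine subbialgebra whose coradical lies in $K_1$. By Takeuchi's lemma it is a Hopf subalgebra. These subalgebras form a directed family with union $K$, so one of them equals $K$.
\end{proof}

Without weak finiteness, comparing the integrals of $H$ and $K$ still gives the generator property.

\begin{proposition}\label{split}
Let $K$ be a Hopf subalgebra of an arbitrary co-Frobenius Hopf algebra $H$. Then $K$ is a direct summand of $H$, both as a right and as a left $K$-module.
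\end{proposition}

\begin{proof}
Let $\lambda$ and $\mu$ be nonzero left integrals on $H$ and on $K$. Restriction maps $\Rat(H^*)$ onto an ideal $R$ of $K^*$ contained in $\Rat(K^*)$. By (I3) there is a unique map $E:H\to K$ such that
$$\mu(E(h)a)=\lambda(ha)$$
for all $h\in H$ and $a\in K$, and $E$ is right $K$-linear. Choose $e\in R$ with $e(1)=1$, which is possible because $\lambda\neq0$. Then $\mu=e*\mu\in R$, so $E(h_0)=1$ for some $h_0\in H$. The map $h\mapsto E(h_0h)$ is a right $K$-linear retraction of the inclusion $K\subseteq H$. Conjugating it by the antipode gives a left $K$-linear one.
\end{proof}

To complete the picture for co-Frobenius Hopf algebras, the following problem remains to be solved.

\medskip
\emph{Let $H$ be a co-Frobenius Hopf algebra which is neither weakly finite nor cosemisimple. Is $H$ flat over each of its Hopf subalgebras?}

\section{Conclusions and outlooks}

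Faithful flatness over $K$ follows from two properties of simple comodules, admissibility and minimality. Both can be checked inside any Hopf subalgebra containing the coradical. Weak finiteness provides the first, and together with an integral it provides the second. This answers the questions of Montgomery and of Wu and Zhang for all noetherian Hopf algebras whose coradical lies in a co-Frobenius Hopf subalgebra.

For an arbitrary noetherian Hopf algebra and a Hopf subalgebra with bijective antipode, admissibility still holds by Lemma \ref{adm}. What our method lacks there is the existence of a minimal simple comodule below any given one.

\end{document}
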